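\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definitiona}{Definition}[section]
\newtheorem{remark}[definitiona]{Remark}}
\newtheorem{proposition}[definitiona]{Proposition}
\newtheorem{lemma}[definitiona]{Lemma}
\newtheorem{theorem}[definitiona]{Theorem}
\newenvironment{definition}{\begin{definitiona}}{\mbox{} \hfill
    $\blacktriangle$ \end{definitiona}}
\renewcommand{\labelenumi}{\alph{enumi})}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\B}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cst}{C$^*$}
\newcommand{\supp}{\operatorname{supp}}

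\begin{document}
\begin{center}
{\Large\bf A direct proof of the regularity criterion \\[0.5ex] for bicrossed products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}\noindent
Baaj, Skandalis and Vaes proved that the bicrossed product of a matched pair $G_1,G_2 \subset G$ is regular, resp.\ semi-regular, exactly when multiplication is a homeomorphism of $G_1 \times G_2$ onto $G$, resp.\ onto an open subset of $G$. We give a short proof of this theorem, for all matched pairs, using only Haar measure and Hilbert--Schmidt operators. No modular theory, crossed product or corepresentation is needed. The adelic example of a non-semi-regular quantum group follows in a few lines.
\end{abstract}

\section{Introduction}

How does a multiplicative unitary, defined by a formula that only makes sense almost everywhere, detect whether a set of full measure is open? The question arises for the bicrossed product of two closed subgroups $G_1,G_2$ of a locally compact (l.c.) group $G$, when $G_1 \cap G_2 = \{e\}$ and $G_1G_2$ has full measure. By the work of Vaes and Vainerman \cite{VV}, this is a l.c.\ quantum group in the sense of \cite{KV}, and one may ask whether its multiplicative unitary $W$ is \emph{regular} \cite{BS} or \emph{semi-regular} \cite{B}. Both properties compare the compact operators with a space $[\cC(W)]$ attached to $W$.

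The answer is Theorem~3.11 of Baaj, Skandalis and Vaes \cite{BSV}: $W$ is regular if and only if $(g,s) \mapsto gs$ is a homeomorphism of $G_1 \times G_2$ onto $G$, and semi-regular if and only if it is a homeomorphism onto an open subset. This led them to the first l.c.\ quantum groups that are not semi-regular.

The proof in \cite{BSV} has three stages. The modular theory of l.c.\ quantum groups identifies $[\cC(W)]$ with a crossed product $S \rtimes_{\rm r} \hat{S}$. A classification of the corepresentations and covariant pairs of $W$ identifies the latter with $(G_2 \times G_1) \ltimes_{\rm r} C_0(G)$. Finally, one studies the representation of this \cst-algebra given by an orbit. Baaj and Vaes \cite[Section~9]{BV} extended the criterion to matched pairs of regular quantum groups, using the double crossed product and quantum versions of these identifications. They express the two conditions as $C_0(G_1 \times G_2) = C_0(G)$ and $C_0(G_1 \times G_2) \subset C_0(G)$.

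In this paper, we reach the theorem from the definition of $[\cC(W)]$, without identifying any \cst-algebra. A change of variables shows that $[\cC(W)]$ is spanned by products of a convolution over $G_2$, a multiplication operator and a convolution over $G_1$. This gives the sufficiency of both conditions. For their necessity, we conjugate an operator $T$ by translations and take a matrix coefficient. The result is a function on $G_1 \times G_2$ which
\begin{itemize}
\item vanishes at infinity when $T$ is compact,
\item extends continuously to $G$ when $T \in [\cC(W)]$.
\end{itemize}
If $T$ has both properties, the open set where the extension is non-zero must lie inside $G_1G_2$, and the theorem follows.

Two ideas are borrowed from \cite{BSV}. Testing an operator on translated vectors occurs in the proof of their Lemma~3.12; the functions so obtained are a form of Berezin's covariant symbols \cite{Ber}. Deriving continuity on $G$ from a convolution of two $L^2$-functions is the method of their Lemmas~3.5 and~3.9. Our contribution is to apply these ideas directly to $\cC(W)$, so that the three stages above can be dropped. We rely on none of the results of \cite{BSV}.

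Section~\ref{sec.prelim} fixes the notation. The theorem is proved in Section~\ref{sec.main} and applied to the adelic $ax+b$ group in Section~\ref{sec.example}.

\section{Preliminaries} \label{sec.prelim}

As in \cite{BSV}, l.c.\ groups are second countable and integrals refer to \emph{right} Haar measures. The modular function $\Delta$ of $G$ thus satisfies
$$\int F(yx) \; dx = \Delta(y) \int F(x) \; dx \quad\text{and}\quad \int F(x^{-1}) \Delta(x) \; dx = \int F(x) \; dx \; .$$
We write $[X]$ for the norm closed linear span of $X$, and call $X$ total if $[X]$ is the whole space. Inner products are linear in the first variable. The bounded and the compact operators on $H$ are denoted by $\B(H)$ and $\K(H)$, and $\Sigma$ is the flip on $H \ot H$.

\subsection{Regularity and semi-regularity}

The following notions come from \cite{BS} and \cite{B}.

\begin{definition}
For a multiplicative unitary $W$ on $H \ot H$, put
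$$\cC(W) = \{ (\io \ot \om)(\Sigma W) \mid \om \in \B(H)_* \} \; .$$
One says that $W$ is \emph{regular} if $[\cC(W)] = \K(H)$, and \emph{semi-regular} if $[\cC(W)] \supset \K(H)$.
\end{definition}

\subsection{Matched pairs}

\begin{definition}
Closed subgroups $G_1,G_2$ of a l.c.\ group $G$ form a \emph{matched pair} if $G_1 \cap G_2 = \{e\}$ and $G \setminus G_1G_2$ is a null set.
\end{definition}

Fix a matched pair. The letters $g,h,k$ stand for elements of $G_1$, the letters $r,s,t$ for elements of $G_2$, and $x,y,z$ for elements of $G$. The map
$$\te : G_1 \times G_2 \to G : \te(g,s) = gs$$
is continuous and injective. Its image $\Om = G_1G_2$ has full measure and is therefore dense. On $\Om$, we define $p_1(gs) = g$ and $p_2(gs) = s$. Let $\Delta_i$ be the modular function of $G_i$ and put $\chi_i = \Delta_i / \Delta$ on $G_i$.

We need a standard integration formula (\cite[Lemma~4.10]{VV}, \cite[Proposition~3.2]{BSV}), whose proof we recall.

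\begin{lemma} \label{haar}
For a suitable normalization of $dx$ and all Borel functions $F \geq 0$,
$$\int F(x) \; dx = \iint F(gs) \chi_1(g) \; dg \; ds = \iint F(sg) \chi_2(s) \; dg \; ds \; .$$
\end{lemma}
\begin{proof}
Since $\te$ is a homeomorphism on each compact subset of the $\sigma$-compact space $G_1 \times G_2$, it maps Borel sets to Borel sets. So $m(E) = \int_{\te(E)} dx$ is a non-zero Borel measure, finite on compact sets. The measure $\Delta(g) \, dm(g,s)$ is invariant under all maps $(g,s) \mapsto (kg,sr)$. By uniqueness of Haar measure, it is proportional to $\Delta_1(g) \, dg \, ds$. This gives the first equality. Applying it to $x \mapsto F(x^{-1})\Delta(x)$ gives the second.
\end{proof}

Put $H = L^2(G)$. Let $\cE_{12}$ be the set of functions $\xi(gs) = \xi_1(g)\xi_2(s)$ with $\xi_i \in C_c(G_i)$, extended by zero outside $\Om$. Let $\cE_{21}$ be the set of functions $f(sg) = f_2(s) f_1(g)$ with $f_i \in C_c(G_i)$, extended by zero outside $\Om^{-1}$. These are bounded Borel functions on $G$ with compact support, not necessarily continuous. By Lemma~\ref{haar}, both $\cE_{12}$ and $\cE_{21}$ are total in $H$.

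The multiplicative unitary of the bicrossed product acts on $H \ot H$ by
\begin{equation} \label{eq.W}
(W\xi)(x,y) = \Delta(p_2(x))^{1/2} \; \xi\bigl( x \, p_1(p_2(x)^{-1}y) \, , \, p_2(x)^{-1} y \bigr) \; ,
\end{equation}
see \cite{BS,BS2} and \cite[Section~3.2]{BSV2}. By \cite[Theorem~2.13]{VV}, it is the right regular representation of a l.c.\ quantum group. Our proofs only use Equation~\eqref{eq.W}.

\begin{remark}
In \cite[Definition~3.3]{BSV}, the underlying Hilbert space is $L^2(G_2 \times G_1)$ and the unitary reads
$$(W\xi)(s,g,t,h) = \Delta_2(r)^{1/2} \; \xi\bigl(s, g \, p_1(r^{-1}th), r^{-1}t, h\bigr) \quad\text{with}\quad r = p_2(sg) \; .$$
Because $\Delta_2(r) = \chi_2(r)\Delta(r)$, it corresponds to \eqref{eq.W} under the unitary sending $\xi \in H$ to $(s,g) \mapsto \chi_2(s)^{1/2} \xi(sg)$.
\end{remark}

\section{Regularity of bicrossed products} \label{sec.main}

Bounded Borel functions on $G$ act on $H$ by multiplication. For $a \in C_c(G_1)$ and $b \in C_c(G_2)$, we also have the bounded operators
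$$(L_a \xi)(x) = \int a(g) \xi(gx) \; dg \quad\text{and}\quad (R_b \xi)(x) = \int b(t) \xi(xt) \; dt \; .$$
The same formulas define $L_a$ on $C_c(G_1)$ and $R_b$ on $C_c(G_2)$.

\begin{proposition} \label{slices}
We have
$$[\cC(W)] = [ R_b^* \, f \, L_a \mid a \in C_c(G_1), \; b \in C_c(G_2), \; f \in \cE_{21} ] \; .$$
\end{proposition}
\begin{proof}
Given $a$, $b$ and $f(sh) = f_2(s)f_1(h)$, define $\zeta,\zeta' \in \cE_{12}$ by
$$\zeta(ht) = \chi_1(h)^{-1} f_1(h) \overline{b(t)} \; , \quad \overline{\zeta'(gs)} = \chi_1(g)^{-1} a(g) \; \Delta(s)^{1/2} \chi_2(s) f_2(s) \; .$$
Every pair of elements of $\cE_{12}$ arises in this way, so the functionals $\om = \langle \, \cdot \, \zeta, \zeta' \rangle$ are total in $\B(H)_*$. It suffices to show that $T = (\io \ot \om)(\Sigma W)$ equals $R_b^* f L_a$.

Take $\xi,\eta \in C_c(G)$. We insert \eqref{eq.W}, replace $y$ by $p_2(x)y$, and then use Lemma~\ref{haar} with $x = gs$ and $y = ht$:
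\begin{align*}
\langle T\xi,\eta \rangle &= \langle W(\xi \ot \zeta), \zeta' \ot \eta \rangle \\
&= \iint \Delta(p_2(x))^{-1/2} \; \xi(x p_1(y)) \; \zeta(y) \; \overline{\zeta'(x)} \; \overline{\eta(p_2(x)y)} \; dx \; dy \\
&= \iiiint f(sh) \; a(g) \xi(gsh) \; \overline{b(t) \eta(sht)} \; \chi_2(s) \; dg \; dt \; dh \; ds \; .
\end{align*}
By the second formula of Lemma~\ref{haar}, this is $\langle f L_a \xi, R_b \eta \rangle$.
\end{proof}

Next, we introduce translations commuting with $L_a$ and $R_b$. For $x = kr \in \Om$, put
$$(V_x \xi)(gt) = \chi_1(k)^{1/2} \Delta_2(r)^{-1/2} \; \xi(gxt) \; .$$
In the coordinates given by $\te$, this is the translation $(g,t) \mapsto (gk,rt)$, normalized so as to be unitary (Lemma~\ref{haar}). It commutes with left translations by $G_1$ and with right translations by $G_2$, hence with $L_a$, $R_b$ and their adjoints. For $T \in \B(H)$ and $\xi,\eta \in \cE_{12}$, we call
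$$\Phi : \Om \to \mathbb{C} : \Phi(x) = \langle V_x T V_x^* \xi, \eta \rangle$$
a \emph{symbol} of $T$. Note that $\Phi(e) = \langle T\xi,\eta \rangle$ and that
\begin{equation} \label{eq.bound}
\sup_{x \in \Om} |\Phi(x)| \leq \|T\| \, \|\xi\| \, \|\eta\| \; .
\end{equation}

\begin{proposition} \label{symbols}
Symbols have the following properties.
\begin{enumerate}
\item If $\Phi$ is a symbol of a compact operator, then $\Phi \circ \te \in C_0(G_1 \times G_2)$.
\item Every symbol of an element of $[\cC(W)]$ is the restriction to $\Om$ of a continuous function on $G$.
\item The continuous functions obtained in b) have no common zero in $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\it a)} For $\zeta,\eta \in \cE_{12}$, the function $(k,r) \mapsto \langle V_{kr} \zeta,\eta \rangle$ belongs to $C_c(G_1 \times G_2)$. This settles the case of $T = \langle \, \cdot \, , \zeta' \rangle \zeta$ with $\zeta,\zeta' \in \cE_{12}$, whose symbol is $\langle V_x \zeta,\eta \rangle \overline{\langle V_x \zeta',\xi \rangle}$. These operators are total in $\K(H)$, and we conclude by \eqref{eq.bound}.

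We also see that the unitaries $V_{kr}^*$ depend weakly, hence strongly, continuously on $(k,r)$. So $\Phi \circ \te$ is continuous for every $T \in \B(H)$.

{\it b)} By \eqref{eq.bound} and the density of $\Om$, the operators all of whose symbols extend continuously to $G$ form a norm closed subspace. By Proposition~\ref{slices}, we may therefore take $T = R_b^* f L_a$ with $f \in \cE_{21}$. Since $V_x f V_x^*$ is multiplication by $gt \mapsto f(gxt)$, we get
\begin{equation} \label{eq.symbol}
\Phi(x) = \langle V_x f V_x^* \, L_a \xi, R_b \eta \rangle = \iint u(g) \, f(gxt) \, v(t) \; dg \; dt \; ,
\end{equation}
where $u = \chi_1 \, (L_a \xi_1) \, \overline{\eta_1} \in C_c(G_1)$ and $v = \xi_2 \, \overline{R_b \eta_2} \in C_c(G_2)$.

The relation $gxt = sh$ can be written as $x = (g^{-1}s)(th^{-1})^{-1}$. Accordingly, we group $u$ with $f_2$ and $v$ with $f_1$, defining $P \in \cE_{12}$ and $Q \in \cE_{21}$ by
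$$P(g^{-1}s) = u(g) f_2(s) \chi_2(s) \; , \quad Q(th^{-1}) = v(t) f_1(h) \chi_2(t)^{-1} \Delta_1(h)^{-1} \; .$$
By Lemma~\ref{haar}, the Haar measure of $G$ is $\Delta(g) \, dg \, ds$ in the coordinates $y = g^{-1}s$, and $\chi_2(t) \Delta_1(h) \, dh \, dt$ in the coordinates $z = th^{-1}$. Hence, for all $\phi \in C_c(G)$,
\begin{align*}
\int \Phi(x) \phi(x) \; dx &= \iiint u(g) f(x) v(t) \; \phi(g^{-1} x t^{-1}) \; \Delta(g) \; dx \; dg \; dt \\
&= \iiiint u(g) f_2(s) f_1(h) v(t) \; \phi(g^{-1} s h t^{-1}) \; \Delta(g) \chi_2(s) \; dg \; ds \; dh \; dt \\
&= \iint P(y) Q(z) \, \phi(yz^{-1}) \; dy \; dz = \int F(x) \phi(x) \; dx \; ,
\end{align*}
where
\begin{equation} \label{eq.F}
F(x) = \int P(xz) Q(z) \; dz \; .
\end{equation}
Because $P,Q \in L^2(G)$ and translation is continuous in $L^2(G)$, the function $F$ is continuous on $G$. The continuous functions $\Phi \circ \te$ and $F \circ \te$ agree almost everywhere, hence everywhere. So $F$ extends $\Phi$.

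{\it c)} Any $u \in C_c(G_1)$ and $v \in C_c(G_2)$ can occur in \eqref{eq.symbol}. Indeed, take $a$ and $b$ of integral $1$, take $\xi_1 = 1$ on $(\supp a)(\supp u)$ and $\eta_2 = 1$ on $(\supp v)(\supp b)$, and put $\eta_1 = \overline{u}/\chi_1$, $\xi_2 = v$. Hence, any $P \in \cE_{12}$ and $Q \in \cE_{21}$ can occur in \eqref{eq.F}. Given $x \in G$, choose $P \neq 0$. Then $P(x \, \cdot)$ is non-zero in $H$. As $\cE_{21}$ is total, $F(x) \neq 0$ for some $Q$.
\end{proof}

We can now prove Theorem~3.11 of \cite{BSV}.

\begin{theorem} \label{main}
Let $W$ be the multiplicative unitary of a matched pair $G_1,G_2 \subset G$. The following are equivalent.
\begin{enumerate}
\item $W$ is semi-regular.
\item $[\cC(W)]$ contains a non-zero compact operator.
\item $\te$ is a homeomorphism onto an open subset of $G$ (necessarily of full measure).
\end{enumerate}
Moreover, $W$ is regular if and only if $\te$ is a homeomorphism onto $G$.
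\end{theorem}
\begin{proof}
{\it Necessity.} Let $T \in [\cC(W)]$ be compact and let $F$ be the continuous extension to $G$ of one of its symbols. We claim that
\begin{equation} \label{eq.claim}
F(x) \neq 0 \quad\Longrightarrow\quad \text{$x$ is interior to $\Om$ and $\te^{-1}$ is continuous at $x$.}
\end{equation}
Consider the open neighborhood $U = \{ y \in G \mid |F(y)| > |F(x)|/2 \}$ of $x$. By Proposition~\ref{symbols}~a), there is a compact set $C \subset G_1 \times G_2$ with $U \cap \Om \subset \te(C)$. The open set $U \setminus \te(C)$ misses the dense set $\Om$, so it is empty. Thus $U \subset \te(C)$. Since $\te^{-1}$ is continuous on $\te(C)$, the claim follows.

Obviously, a) implies b). If b) holds, we can choose $T$ as above and $\xi,\eta \in \cE_{12}$ with $F(e) = \langle T\xi,\eta \rangle \neq 0$. The conclusion of \eqref{eq.claim} then holds at $e$. Because $\te(kg,sr) = k \, \te(g,s) \, r$, it holds at every point of $\Om$, which is c).

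If $W$ is regular, then c) holds and every $T \in [\cC(W)]$ is compact. By Proposition~\ref{symbols}~c), we can apply \eqref{eq.claim} to every $x \in G$. So $\Om = G$.

{\it Sufficiency.} Assume c). Taking inverses, $(s,h) \mapsto sh$ is a homeomorphism of $G_2 \times G_1$ onto the open set $\Om^{-1}$. By the Stone--Weierstrass theorem, $\cE_{21}$ is a total subset of $C_0(\Om^{-1})$. So, in Proposition~\ref{slices}, we may let $f$ run through $C_c(\Om^{-1})$. The set $O = \Om \cap \Om^{-1}$ is open and of full measure, and
$$[\cC(W)] \supset [ R_b^* \, f \, L_a \mid a \in C_c(G_1), \; b \in C_c(G_2), \; f \in C_c(O) ] \; ,$$
with equality when $\Om = G$. It remains to show that the right hand side is $\K(H)$.

By Lemma~\ref{haar}, for $\xi,\eta \in C_c(G)$,
\begin{align*}
\langle f L_a \xi, R_b \eta \rangle &= \iiiint a(g) f(kr) \overline{b(t)} \; \xi(gkr) \, \overline{\eta(krt)} \; \chi_1(k) \; dg \; dt \; dk \; dr \\
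&= \iiiint a(gk^{-1}) f(kr) \overline{b(r^{-1}t)} \; \xi(gr) \, \overline{\eta(kt)} \; \chi_1(k) \Delta_2(r) \; dg \; dt \; dk \; dr \; .
\end{align*}
So $R_b^* f L_a$ is the integral operator on $L^2(G)$ with kernel
$$N(kt,gr) = \chi_1(g)^{-1} \Delta_2(r) \; a(gk^{-1}) \, f(kr) \, \overline{b(r^{-1}t)} \; .$$
Use $(gk^{-1},(k,r),r^{-1}t) \in G_1 \times (G_1 \times G_2) \times G_2$ as coordinates for the point $(kt,gr) \in \Om \times \Om$. In these coordinates, the Haar measure of $G \times G$ has a continuous positive density, and $N$ runs through all elementary tensors of functions in $C_c(G_1)$, $C_c(\te^{-1}(O))$ and $C_c(G_2)$. Since $\te^{-1}(O)$ is open and of full measure, the kernels $N$ form a total subset of $L^2(G \times G)$. The operators $R_b^* f L_a$ therefore form a total subset of the Hilbert--Schmidt class, and their norm closed span is $\K(H)$.
\end{proof}

\section{An example} \label{sec.example}

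To recover the existence of non-semi-regular quantum groups, we check the example of \cite[Section~4]{BSV}. Choose an infinite set $\cP$ of primes with $\sum_{p \in \cP} 1/p < \infty$. Let $\cA$ be the restricted product of the fields $\Q_p$, $p \in \cP$, with respect to the subrings $\Z_p$. Its group of units $\cA^\star$ is topologized by the embedding $a \mapsto (a,a^{-1})$ into $\cA \times \cA$. Let $G = \cA^\star \times \cA$ with product $(a,x)(b,y) = (ab,x+ay)$, and consider the closed subgroups
$$G_1 = \{ (a,a-1) \mid a \in \cA^\star \} \quad\text{and}\quad G_2 = \cA^\star \times \{0\} \; .$$

\begin{proposition}
The groups $G_1,G_2$ form a matched pair for which $[\cC(W)] \cap \K(H) = \{0\}$. In particular, their bicrossed product is not semi-regular.
\end{proposition}
\begin{proof}
We have $G_1 \cap G_2 = \{e\}$ and $\Om = \{ (a,x) \in G \mid x+1 \in \cA^\star \}$. The right Haar measure of $G$ is the product of the Haar measures of $\cA^\star$ and $\cA$. So the pair is matched provided that $\cA \setminus \cA^\star$ is a null set.

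The ring $\cA$ is a countable union of cosets of $\prod_p \Z_p$, each of which we view as a probability space. On such a coset, almost surely no coordinate $x_p$ vanishes. For all but finitely many $p$, the event $x_p \notin \Z_p^\star$ has probability $1/p$. By the Borel--Cantelli lemma, almost surely only finitely many of these events occur. Hence almost every $x$ is invertible.

Let $e_p \in \cA$ have coordinate $1$ at $p$ and $0$ elsewhere. The points $(1,-e_p)$ lie outside $\Om$ and converge to $(1,0) \in \Om$ as $p \to \infty$. So $\Om$ is not open, and Theorem~\ref{main} applies.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{main} uses neither the pentagonal equation nor the fact that $[\cC(W)]$ is closed under products or adjoints. The topology of $G$ enters through Equation~\eqref{eq.F}. A symbol is a convolution of four measures carried by $G_1$, $G_2$, $G_1$ and $G_2$. The first two and the last two each convolve to an $L^2$-function on $G$, and this only requires $G_1G_2$ to have full measure.

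The longer route in \cite{BSV} also describes the \cst-algebras and the corepresentations of the bicrossed product. These descriptions have their own interest and are not reproved here; the argument above shows that the regularity criterion does not depend on them.

\end{document}
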